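\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dlim}{dlim}
\DeclareMathOperator{\dcolim}{dcolim}

\title{Uniqueness of dagger limits by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Heunen and Karvonen that a diagram
  and a weakly initial class determine their dagger limit up to a unitary. The
  proof consists of three lines of equations and a cancellation, and assumes
  nothing extra about the category or the diagram. The same three lines show
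  that taking dagger limits respects the dagger, which in turn shortens the
  proof that dagger limits and dagger colimits of an adjointable bifunctor
  commute.
\end{abstract}

\section{Introduction}

In a dagger category every morphism $f\colon A\to B$ has a reversal
$f^\dagger\colon B\to A$. A universal property determines an object up to
isomorphism, but in this setting one wants the isomorphism to be \emph{unitary}.
Heunen and Karvonen~\cite{hk} achieve this with two axioms on suitably many legs
$l_A$ of a limit cone:
\begin{itemize}
  \item \emph{normalization}, which for an equalizer of Hilbert spaces says that
  it is an isometry;
  \item \emph{independence}, which for a product of Hilbert spaces adds that the
  summands are orthogonal.
\end{itemize}
The central theorem about the resulting \emph{dagger limits}, and the one that
justifies their definition, is that a limit cone satisfies these axioms exactly
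when it is unitarily isomorphic to a given one that
does~\cite[Theorem~4.1]{hk}.

This article proves that theorem by a direct calculation. The idea is to discard
the legs immediately in favour of the projections $p_A=l_A^\dagger l_A$. These
are commuting idempotents that can be jointly cancelled on either side. If $f$
is the comparison with a second dagger limit, with projections $q_A$, and $g$ is
its inverse, then $q_Af=g^\dagger p_A$. This equation alone forces
$f=g^\dagger$.

Sections~\ref{sec:dagcats} and~\ref{sec:daglims} recall the definitions.
Section~\ref{sec:unique} proves the theorem, together with the stronger
statement about natural transformations on which later parts of~\cite{hk}
depend. Section~\ref{sec:commute} is an application to commutativity of limits
and colimits. No result of~\cite{hk} is assumed anywhere.

We close the introduction with a comparison to earlier work. The only proof of
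the general theorem known to us is that of~\cite{hk}, the article on which the
account in~\cite[Chapter~4]{thesis} is based. It first translates unitarity into
a condition on the composites $l_Bl_A^\dagger$~\cite[Theorem~4.6]{hk}. That
condition is then verified by three diagram chases and a calculation combining
three instances of their outcome, using that the relevant composites are partial
isometries~\cite[Lemma~4.7]{hk}. We keep two ideas from that proof: testing a
morphism against the limit and the colimit property at once, and using a
transformation together with its dagger. The translation, the diagram chases and
the fact about composite partial isometries are no longer needed. Short
arguments were known in more restrictive settings. For two isometries
representing the same subobject~\cite[Section~2]{hk} the projections are
identities, and the usual argument is our equation~\eqref{eq:one}. Vicary's
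$\dagger$-limits satisfy $\sum_A l_A^\dagger l_A=\id$, and he proves their
uniqueness by transporting this sum along the comparison
map~\cite[Section~2]{vicary}. That argument also works with the morphisms
$l_A^\dagger l_A$, but it needs finitely many legs and addition of morphisms,
and even then the two notions can differ~\cite[Section~5]{hk}. Karvonen's
biproducts defined by commuting idempotents are shown to be unique by way of
zero morphisms~\cite{biproducts}, which a general dagger limit does not provide.

\section{Dagger categories}\label{sec:dagcats}

Our terminology is that of~\cite{hk}.

\begin{definition}
  A \emph{dagger category} is a category with an operation sending each
  $f\colon A\to B$ to some $f^\dagger\colon B\to A$, such that
  $\id^\dagger=\id$, $(gf)^\dagger=f^\dagger g^\dagger$ and
  $f^{\dagger\dagger}=f$. Call $f$ \emph{unitary} when $f^\dagger$ is its
  inverse, a \emph{partial isometry} when $ff^\dagger f=f$, and
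  \emph{self-adjoint} when $f^\dagger=f$. A \emph{projection} is a self-adjoint
  idempotent.
\end{definition}

From now on $\cat{C}$ is a dagger category, while $\cat{J}$ and $\cat{K}$ are
arbitrary categories.

\begin{definition}
  A natural transformation $\sigma\colon D\Rightarrow E$ between functors
  $\cat{J}\to\cat{C}$ is \emph{adjointable} when the morphisms
  $\sigma_A^\dagger$ form a natural transformation
  $\sigma^\dagger\colon E\Rightarrow D$.
\end{definition}

\section{Dagger limits}\label{sec:daglims}

\begin{definition}[{\cite[Definition~3.1]{hk}}]
  Let $\Omega$ be a \emph{weakly initial} class of objects of $\cat{J}$, meaning
  that each object of $\cat{J}$ receives a morphism from some member of
  $\Omega$. A limit $l_A\colon L\to D(A)$ of $D\colon\cat{J}\to\cat{C}$ is a
  \emph{dagger limit of $(D,\Omega)$}, written $L=\dlim^\Omega D$, when the
  morphisms $p_A=l_A^\dagger l_A$ satisfy, for all $A,B\in\Omega$:
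  \begin{description}
    \item[normalization] $l_Ap_A=l_A$, that is, $l_A$ is a partial isometry;
    \item[independence] $p_Ap_B=p_Bp_A$.
  \end{description}
  We say $\cat{C}$ has \emph{$(\cat{J},\Omega)$-shaped dagger limits} when such
  a limit exists for every $D$.
\end{definition}

\begin{remark}\label{rem:cancel}
  In a dagger limit, the $p_A$ with $A\in\Omega$ are idempotent, jointly monic,
  and jointly epic. Indeed, $p_Ap_A=l_A^\dagger l_Ap_A=p_A$ by normalization. If
  $p_Ax=p_Ay$ for all $A\in\Omega$, then postcomposing with $l_A$ gives
  $l_Ax=l_Ay$. Every other leg factors through one of these legs by weak
  initiality, so $x=y$. Taking daggers, $xp_A=yp_A$ for all $A\in\Omega$ also
  implies $x=y$.
\end{remark}

\section{Uniqueness up to unitary isomorphism}\label{sec:unique}

\begin{theorem}[{\cite[Theorem~4.1]{hk}}]\label{thm:unique}
  Suppose $l_A\colon L\to D(A)$ is a dagger limit of $(D,\Omega)$ and
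  $m_A\colon M\to D(A)$ is any limit of $D$. Then $M$ is a dagger limit of
  $(D,\Omega)$ if and only if the isomorphism of cones $f\colon L\to M$ is
  unitary.
\end{theorem}

All the work is in the next lemma. The theorem only needs $\sigma_A=\id$, but
the general case takes no longer.

\begin{lemma}\label{lem:main}
  Let $D,E\colon\cat{J}\to\cat{C}$, and suppose that $(D,\Omega)$ and
  $(E,\Omega)$ have dagger limits $l_A\colon L\to D(A)$ and
  $m_A\colon M\to E(A)$. If $f\colon L\to M$, $g\colon M\to L$ and
  $\sigma_A\colon D(A)\to E(A)$ satisfy
  \[
    m_Af=\sigma_Al_A \qquad\text{and}\qquad l_Ag=\sigma_A^\dagger m_A
  \]
  for all $A\in\Omega$, then $f=g^\dagger$.
\end{lemma}
\begin{proof}
  Put $p_A=l_A^\dagger l_A$ and $q_A=m_A^\dagger m_A$, and let $A,B\in\Omega$.
  The first hypothesis and the dagger of the second give
  \begin{equation}\label{eq:one}
    q_Af=m_A^\dagger\sigma_Al_A=g^\dagger p_A.
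  \end{equation}
  By~\eqref{eq:one} and independence for $L$,
  \begin{equation}\label{eq:two}
    q_Afp_B=g^\dagger p_Ap_B=g^\dagger p_Bp_A=q_Bfp_A.
  \end{equation}
  Postcomposing with the idempotent $q_B$ does not change the right-hand side
  of~\eqref{eq:two}, so it does not change the left-hand side. Hence, by
  independence for $M$ and~\eqref{eq:one},
  \begin{equation}\label{eq:three}
    q_Afp_B=q_Bq_Afp_B=q_Aq_Bfp_B=q_Ag^\dagger p_Bp_B=q_Ag^\dagger p_B.
  \end{equation}
  Cancel the $q_A$ and then the $p_B$ by Remark~\ref{rem:cancel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
  We have $m_Af=l_A$ and $l_Af^{-1}=m_A$. If $M$ is a dagger limit, then
  Lemma~\ref{lem:main} with $\sigma_A=\id$ and $g=f^{-1}$ gives
  $f^\dagger=f^{-1}$.

  Conversely, if $f$ is unitary, then $m_A=l_Af^\dagger$ and so
  $q_A=fp_Af^\dagger$. For $A,B\in\Omega$ it follows that
  $m_Aq_A=l_Ap_Af^\dagger=m_A$ and
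  $q_Aq_B=fp_Ap_Bf^\dagger=fp_Bp_Af^\dagger=q_Bq_A$.
\end{proof}

The technical results \cite[Lemma~4.7 and Corollary~4.8]{hk} now come out as
consequences.

\begin{corollary}\label{cor:functor}
  Let $L$ and $M$ be as in Lemma~\ref{lem:main}, and let $f\colon L\to M$ be the
  map of limits induced by an adjointable $\sigma\colon D\Rightarrow E$. Then
  $\sigma^\dagger$ induces $f^\dagger$, and
  \[
    fl_A^\dagger=m_A^\dagger\sigma_A,
    \qquad
    \sigma_Bl_Bl_A^\dagger=m_Bm_A^\dagger\sigma_A
  \]
  for all objects $A$ and $B$ of $\cat{J}$.
\end{corollary}
\begin{proof}
  The map $g$ induced by $\sigma^\dagger$ equals $f^\dagger$ by
  Lemma~\ref{lem:main}. Thus $l_Af^\dagger=\sigma_A^\dagger m_A$ for all $A$.
  Take daggers to get the first equation, and postcompose it with $m_B$ to get
  the second.
\end{proof}

\section{Commutativity of limits and colimits}\label{sec:commute}

Working with projections also removes the other large diagram chase
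of~\cite{hk}, the one with fourteen regions in the proof of their Theorem~9.3.
A bifunctor $D\colon\cat{J}\times\cat{K}\to\cat{C}$ is \emph{adjointable} when
\begin{equation}\label{eq:adjointable}
  D(a,k)\,D(j,b)^\dagger=D(i,b)^\dagger\,D(a,h)
\end{equation}
for all $a\colon j\to i$ in $\cat{J}$ and $b\colon k\to h$ in $\cat{K}$. This
equation says that each $D(-,b)$ is adjointable, and its dagger says that each
$D(a,-)$ is.

\begin{theorem}[{\cite[Theorem~9.3]{hk}}]\label{thm:limlim}
  Suppose $\cat{C}$ has $(\cat{J},\Omega)$-shaped and $(\cat{K},\Psi)$-shaped
  dagger limits, and $D\colon\cat{J}\times\cat{K}\to\cat{C}$ is adjointable.
  Then both iterated dagger limits of $D$ are dagger limits of
  $(D,\Omega\times\Psi)$, and the canonical isomorphism between them is unitary.
\end{theorem}
\begin{proof}
  Let $L(k)=\dlim^\Omega_jD(j,k)$ have legs $l_{j,k}$, and let $N=\dlim^\Psi L$
  have legs $n_k$. As for any iterated limit, $c_{j,k}=l_{j,k}n_k$ is a limit
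  cone for $D$. By symmetry and Theorem~\ref{thm:unique}, it is enough to check
  the two axioms for this cone.

  As in~\cite{hk}, we begin by applying Corollary~\ref{cor:functor} to $D(-,b)$
  for $b\colon k\to h$. This gives $L(b)l_{j,k}^\dagger=l_{j,h}^\dagger D(j,b)$,
  so that
  \begin{equation}\label{eq:legs}
    l_{j,-}\colon L\Rightarrow D(j,-)\quad\text{is adjointable for every }j.
  \end{equation}
  Hence $p_{j,k}=l_{j,k}^\dagger l_{j,k}$ is natural in $k$, and induces
  $r_j\colon N\to N$ with $n_kr_j=p_{j,k}n_k$. Since each $p_{j,k}$ is
  self-adjoint, so is $r_j$ by Corollary~\ref{cor:functor}. Writing
  $e_k=n_k^\dagger n_k$, we find
  \[
    c_{j,k}^\dagger c_{j,k}=n_k^\dagger p_{j,k}n_k=e_kr_j,
  \]
  and taking daggers shows $e_kr_j=r_je_k$. Now let $j$ range over $\Omega$ and
  $k$ over $\Psi$. The $e_k$ commute with each other by independence for $N$,
  and the $r_j$ commute with each other because the transformations $p_{j,-}$
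  inducing them do. So all the $e_kr_j$ commute, which is independence.
  Normalization holds because
  $c_{j,k}e_kr_j=l_{j,k}n_kr_j=l_{j,k}p_{j,k}n_k=c_{j,k}$.
\end{proof}

For $F\colon\cat{K}\to\cat{C}$ and $\Psi$ weakly initial in $\cat{K}\op$, the
\emph{dagger colimit} $\dcolim^\Psi F$ is the dagger limit of the functor
$b\mapsto F(b)^\dagger$ on $\cat{K}\op$, with the daggers of its legs as cocone.
The passage from limits to colimits below follows~\cite{hk}.

\begin{theorem}[{\cite[Theorem~9.5]{hk}}]
  Suppose $\cat{C}$ has $(\cat{J},\Omega)$-shaped and $(\cat{K}\op,\Psi)$-shaped
  dagger limits, and $D\colon\cat{J}\times\cat{K}\to\cat{C}$ is adjointable.
  Then the canonical morphism
  \[
    \tau\colon\dcolim^\Psi_k\dlim^\Omega_jD(j,k)\to
    \dlim^\Omega_j\dcolim^\Psi_kD(j,k)
  \]
  is unitary.
\end{theorem}
\begin{proof}
  The common value of the two sides of~\eqref{eq:adjointable} defines a
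  bifunctor $\hat D\colon\cat{J}\times\cat{K}\op\to\cat{C}$, which is
  adjointable because $D$ is a bifunctor. Write the legs of its two iterated
  dagger limits as
  \[
    N\xrightarrow{n_k}L(k)\xrightarrow{l_{j,k}}D(j,k),
    \qquad
    N'\xrightarrow{n'_j}M(j)\xrightarrow{m_{j,k}}D(j,k).
  \]
  By Corollary~\ref{cor:functor}, $L(b)^\dagger$ is the map of limits induced by
  $D(-,b)$, and $M(a)$ is the map of colimits induced by $D(a,-)$. So $\tau$ has
  domain $N$ and codomain $N'$, and it is the unique morphism satisfying
  $n'_j\tau n_k^\dagger=m_{j,k}^\dagger l_{j,k}$ for all $j$ and $k$.

  Theorem~\ref{thm:limlim} provides a unitary $u\colon N\to N'$ with
  $m_{j,k}n'_ju=l_{j,k}n_k$. Thus $n'_ju$ is the map of limits induced by
  $l_{j,-}$, which is adjointable by~\eqref{eq:legs} for $\hat D$.
  Corollary~\ref{cor:functor} gives $n'_jun_k^\dagger=m_{j,k}^\dagger l_{j,k}$,
  so $\tau=u$.
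\end{proof}

It is conjectured in~\cite[Section~9]{hk} that Theorem~\ref{thm:limlim} holds
without adjointability. Its first conclusion does not.

\begin{example}
  Take the pairs $(x,y)$ with $x,y\in\{+,-\}$, and set $(x,y)(z,w)=(x,w)$ and
  $(x,y)^\dagger=(y,x)$. This is the rectangular band of semigroup theory with
  its usual involution. Adjoining a self-adjoint zero and an identity gives a
  one-object dagger category $\cat{C}$ in which every morphism is a partial
  isometry. Let $\cat{J}=\cat{K}$ be the shape $\bullet\to\bullet$, and let
  $\Omega=\Psi$ contain both objects. A diagram of this shape is a morphism $s$,
  and has a dagger limit with legs $\id$ and $s$.

  Now let $D$ be the commuting square $0\circ(+,+)=0\circ(-,-)$. In any limit
  cone for $D$, the leg at the initial object of $\cat{J}\times\cat{K}$ is
  invertible, and hence is the identity. The projections $(+,+)$ and $(-,-)$ are
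  therefore among the legs. They do not commute, so $(D,\Omega\times\Psi)$ has
  no dagger limit.
\end{example}

\end{document}
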